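\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[$L^2$-cohomology of toric hyperk\"ahler manifolds]{The $L^2$-cohomology of toric hyperk\"ahler manifolds through an index formula}
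\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{H00} Nigel Hitchin showed that on many hyperk\"ahler quotients all $L^2$ harmonic forms have middle degree, which leaves the problem of counting them. We count them on toric hyperk\"ahler manifolds of every dimension. The tool is an essentially self-adjoint Dirac-Schr\"odinger operator on the orbit space of the torus action, which is Fredholm thanks to its potential. For metrics of Taub-NUT type the number of $L^2$ harmonic forms equals the index of this operator, which is the Euler characteristic. For the undeformed quotient metrics the $L^2$ harmonic forms map isomorphically onto the middle cohomology. This is the toric counterpart of the Vafa-Witten conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{H00} Nigel Hitchin investigated the space $\cH(M)$ of square-integrable harmonic forms on a complete hyperk\"ahler manifold $M$, prompted by the S-duality conjectures of Sen \cite{S94} and of Vafa and Witten \cite{VW94}. He proved that these forms have middle degree whenever one of the K\"ahler forms has a primitive of linear growth. His argument does not bound their number.

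We consider this problem for {\em toric} hyperk\"ahler manifolds \cite{BD00,B99}. Such a manifold has dimension $4n$ and a tri-Hamiltonian action of an $n$-torus $T$, with orbit space $\R^3\otimes\R^n$. It is determined by vectors $u_1,\dots,u_N\in\Z^n$, points $\lambda_1,\dots,\lambda_N\in\R^3$ and a symmetric matrix $P\geq0$. With $r_k\coloneqq|\inner{x}{u_k}-\lambda_k|$, the action is free over $U\coloneqq\{r_1\cdots r_N\neq0\}$, and there the metric is
\begin{equation}\label{Eqn:Metric}\tag{1}
g=\sum_{a=1}^3\Phi(dx^a,dx^a)+\Phi^{-1}(\theta,\theta),\qquad \Phi=P+\sum_{k=1}^N\frac{u_k\otimes u_k}{2r_k},
\end{equation}
where $\theta$ is a connection form. We speak of the {\em Euclidean case} if $P=0$, so that $M$ is a hyperk\"ahler quotient of $\HH^N$. We speak of the {\em Taub-NUT case} if $P$ is positive definite, so that the orbits have bounded size.

For $n=1$ these are the Gibbons-Hawking spaces, and $\dim\cH(M)$ is $N-1$ and $N$ respectively \cite{HHM04}. In higher dimensions the following is known.
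\begin{itemize}
\item In the Euclidean case Hausel and Swartz \cite{HS06} proved $\dim\cH(M)\geq b_{2n}(M)$. For quiver varieties, equality is the Vafa-Witten conjecture. After work of Carron \cite{C11}, it was established by Kottke and Rochon \cite{KR24} for Hilbert schemes and by Dimakis and Rochon \cite{DR24} for quiver varieties with generic parameters. The toric quiver varieties are those for which the $u_k$ form a cographic matroid \cite{HS02}.
\item The Taub-NUT case contains the moduli spaces of distinct fundamental monopoles and of one caloron. For these, the number of ground states has been predicted in the physics literature \cite{G96,LWY96,LY00,SY00}.
\end{itemize}
To our knowledge, $\dim\cH(M)$ has not been determined for general $u_k$ in either case. The difficulty is that the Hodge-de Rham operator $D=d+d^\dagger$ is not Fredholm. Moreover, for $n\geq2$ the singular orbits reach infinity, and the curvature need not decay along them.

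Orduz \cite{O18} met a related difficulty on quotients by semi-free circle actions, where the Hodge-de Rham operator can fail to be essentially self-adjoint. He replaced it by a Dirac-Schr\"odinger operator whose potential is built from the action. He then studied this operator through the smooth manifold above the quotient, using the construction of Br\"uning and Heintze \cite{BH78}. Our construction resembles this scheme, although we use none of the results of \cite{O18}. As our difficulty lies at infinity, the potential will come from a moment map instead of the mean curvature of the orbits.

For generic $X\in\R^n$ put $f\coloneqq\inner{x^1}{X}$ and
\begin{equation}\label{Eqn:Ds}\tag{2}
D_s\coloneqq D+s\,\widehat c(df),\qquad \widehat c(\xi)\coloneqq\xi\wedge+\,\iota_{\xi^\sharp}.
\end{equation}
Let $\mathscr D_s$ be the operator that $D_s$ induces on the orbit space, and let $\mathscr D_s^{\mathrm{ev}}$ be its restriction to even forms.

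\begin{THM}\label{THM1}
In both cases, and for every $s>0$, the operator $\mathscr D_s$ has the following properties:
\begin{enumerate}
\item It is essentially self-adjoint on sections with compact support in $U$.
\item Its closure is Fredholm.
\item $\ind(\mathscr D_s^{\mathrm{ev}})=\chi(M)$.
\end{enumerate}
\end{THM}

The main task is to remove the potential again. On the orbit space $f$ is linear, and suitable translations are almost isometries near infinity. This gives estimates for $D_s$ which are uniform as $s\to0$. In the Taub-NUT case the whole kernel survives the limit.

\begin{THM}\label{THM2}
In the Taub-NUT case all $L^2$ harmonic forms have degree $2n$, and
\[
\dim\cH(M)=\ind(\mathscr D_s^{\mathrm{ev}})=\chi(M).
\]
This is the number of subsets $B\subset\{1,\dots,N\}$ for which $(u_k)_{k\in B}$ is a basis of $\R^n$.
\end{THM}

In the Euclidean case only a part of the kernel survives, and we identify it by means of periods.

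\begin{THM}\label{THM3}
In the Euclidean case all $L^2$ harmonic forms have degree $2n$, and the natural map $\cH(M)\to H^{2n}(M;\C)$ is an isomorphism.
\end{THM}

Both theorems hold for all data for which $M$ is smooth. We do not treat the intermediate case in which $P$ is non-zero and singular.

Several ingredients come from elsewhere. The operator \eqref{Eqn:Ds} is a Witten deformation \cite{W82}. Counting bound states after adding the potential of a tri-holomorphic Killing field is an idea from physics \cite{LY00,SY00}. Proposition \ref{Prop:Gromov} is a weighted form of the argument of Gromov \cite{G91} and Jost-Zuo \cite{JZ00} used by Hitchin. The Hardy inequality in Section \ref{Sect:Hardy} starts from the estimate of Donnelly and Fefferman \cite{DF83}, and plays the role that a vanishing theorem of Galicki-Salamon type \cite{GS96} plays in \cite{DR24}. Section \ref{Sect:Infinity} imitates the positive commutator method of many-body scattering theory. The supports of the forms in Section \ref{Sect:Forms} are modelled on the stable envelopes of \cite{MO19}.

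\section{The orbit space of a toric hyperk\"ahler manifold}

\subsection{Definition of the metric}\label{Sect:Def}

Let $T\coloneqq\R^n/2\pi\Z^n$, and let $u_1,\dots,u_N\in\Z^n\setminus\{0\}$ span $\R^n$. For $x=(x^1,x^2,x^3)\in\R^3\otimes\R^n$ put
\[
x_k\coloneqq\inner{x}{u_k}-\lambda_k\in\R^3,\qquad r_k\coloneqq|x_k|,\qquad\Psi\coloneqq\sum_k\frac{u_k\otimes u_k}{2r_k}.
\]
A set of indices is {\em independent} if the corresponding vectors $u_k$ are. The independent sets form a simplicial complex $\Sigma$. Let $\cB$ and $\cI$ be the collections of independent sets with $n$ and $n-1$ elements respectively. For $B\in\cB$ let $(w_k^B)_{k\in B}$ be the basis dual to $u_B\coloneqq(u_k)_{k\in B}$. For $I\in\cI$ define $w_I\in\R^n$ by $\inner{w_I}{\cdot}=\det(u_I,\cdot)$.

We always assume the smoothness conditions of \cite{BD00}:
\begin{enumerate}
\item[(S1)] $\det u_B=\pm1$ for all $B\in\cB$.
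\item[(S2)] For every $x$ the set $\{k:r_k=0\}$ is independent.
\end{enumerate}
If $\sum_{k\in S}c_ku_k=0$ is the relation of a minimal dependent set $S$, then (S2) says that the constant $\sum c_kx_k=-\sum c_k\lambda_k$ is not zero. Hence
\begin{equation}\label{Eqn:Circuit}
\max_{k\in S}r_k\geq c>0\quad\text{for every dependent set }S.
\end{equation}
It also follows that the admissible $\lambda$ form the complement of finitely many subspaces of codimension three. This set is connected. It contains {\em collinear} parameters, by which we mean that all $\lambda_k$ lie in $\R e_1$.

The Hopf map $\mathsf h(a,b)=\big(\frac12(|a|^2-|b|^2),ab\big)$ from $\HH=\C^2$ to $\R\oplus\C\cong\R^3$ is the orbit map of the semi-free action $(e^{it}a,e^{-it}b)$. With $y=\mathsf h(a,b)$ and $r=|y|=\frac12(|a|^2+|b|^2)$, the flat metric is $|dy|^2/2r+2r\vartheta^2$. For a suitable identification $\C\cong\R^2$, the connection form $\vartheta$ has curvature $\sigma\coloneqq*d(1/2r)$. This is the pull-back of a form on $S^2$ with integral $-2\pi$.

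Let $K$ be the kernel of the homomorphism $(S^1)^N\to T$ defined by the $u_k$, and set
\[
\widetilde M\coloneqq\{q\in\HH^N:\text{there is $x$ with }\mathsf h(q_k)=x_k\text{ for all }k\},\qquad M\coloneqq\widetilde M/K.
\]
The group $K$ acts freely, and the smooth proper map $x:M\to\R^{3n}$ is the orbit map of $T$. The set of principal orbits is $M_0\coloneqq x^{-1}(U)$. Its complement is the union of the submanifolds $\{q_k=0\}$, which have codimension four. If $\vartheta_k$ and $\sigma_k$ denote the forms $\vartheta$ and $\sigma$ of the $k$-th factor, then $\theta\coloneqq\sum u_k\vartheta_k$ descends to a connection on $M_0\to U$. We use the following known facts.

\begin{theorem}\label{Thm:Known}
\begin{enumerate}
\item \textnormal{(\cite{BD00,B99})} Formula \eqref{Eqn:Metric} extends to a complete hyperk\"ahler metric on $M$. Its complex structures $J_a$ have the K\"ahler forms $\omega_a=\langle dx^a\wedge\theta\rangle+\Phi(dx^b\wedge dx^c)$, with $(a,b,c)$ cyclic. For $P=0$ this is the quotient structure induced from $\HH^N$.
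\item \textnormal{(\cite{BD00,HS02})} The diffeomorphism type of $M$ does not depend on $\lambda$. The odd Betti numbers vanish and the even ones form the $h$-vector of $\Sigma$. Since $\Sigma$ is shellable \textnormal{(\cite{Bj92})}, this gives $\chi(M)=|\cB|$ and $b_{2n}(M)=\dim\widetilde H_{n-1}(\Sigma;\C)$.
\item \textnormal{(\cite{HS06})} The map $H^{2n}_c(M;\C)\to H^{2n}(M;\C)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}[Coordinates at a fixed point]\label{Rmk:Coord}
The fixed points of $T$ are the points $p_B$, $B\in\cB$, given by $r_k=0$ for $k\in B$. Near $x(p_B)$ we can choose smooth maps $q_l(x)$, $l\notin B$, with $\mathsf h(q_l)=x_l$. By (S1), the group $K$ projects isomorphically onto the product of the circles with index $l\notin B$. So these maps define a local section of $\widetilde M\to M$, and $(q_k)_{k\in B}$ are coordinates near $p_B$.
\end{remark}

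From now on either $P=0$, and we put $p\coloneqq0$, or $P>0$, and we put $p\coloneqq1$. With $\jx\coloneqq(1+|x|^2)^{1/2}$ define
\[
m\coloneqq\jx^{(p-1)/2},\qquad\rho\coloneqq m\jx .
\]
Positive constants $c,C$ may depend on the data $u_k,\lambda_k,P,X$, but not on $s$. Forms are complex-valued, and $\norm{\cdot}$ and $(\cdot,\cdot)$ refer to $L^2(M)$.

For $v\in\R^n$ we have $|\inner{v}{\theta}|^2=|v|_\Phi^2\coloneqq\Phi(v,v)$ and $|\inner{dx^a}{v}|^2=\Phi^{-1}(v,v)$. The inequalities $\Phi\geq u_k\otimes u_k/2r_k$ and $\Phi\geq cm^2$ therefore give
\begin{equation}\label{Eqn:Basic}
|dx_k|^2=3\Phi^{-1}(u_k,u_k)\leq\frac{C}{p+1/r_k},\qquad|dx|\leq\frac Cm,\qquad|d\rho|\leq C.
\end{equation}
The Riemannian measure pushes forward to $(2\pi)^n\det\Phi\,dx$.

\subsection{Induced operators on the orbit space}

Fix $X\in\R^n$ with $\inner{w_I}{X}\neq0$ for all $I\in\cI$. For $s\in\R$ put $d_s\coloneqq e^{-sf}de^{sf}$, so that $D_s=d_s+d_s^\dagger$. The square of $D_s$ preserves degrees and equals
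\begin{equation}\label{Eqn:Witten}
\Delta_s=\Delta+s^2|df|^2+s(\cL_{\nabla f}+\cL_{\nabla f}^\dagger),
\end{equation}
where $\cL$ is the Lie derivative.

\begin{proposition}\label{Prop:SA}
The operator $D_s$ is essentially self-adjoint on $\Omega_c(M_0)$ and on $\Omega_c(M)$. Moreover
\begin{equation}\label{Eqn:Hodge}
\{\psi\in L^2:d_s\psi=0\text{ on }M_0\}=\ker D_s\oplus\overline{d_s\Omega_c(M_0)}.
\end{equation}
\end{proposition}

\begin{proof}
A symmetric operator of Dirac type on a complete manifold is essentially self-adjoint on smooth sections with compact support, whatever its zero order term \cite{Ch73}. Since $M\setminus M_0$ has codimension four, cutting off near this set approximates any element of $\Omega_c(M)$ in the $H^1$-norm. So $\Omega_c(M_0)$ is a core as well.

The identity $\norm{D_s\psi}^2=\norm{d_s\psi}^2+\norm{d_s^\dagger\psi}^2$ extends from the core to the domain. Thus $\ker D_s$ consists of the $L^2$ forms annihilated on $M_0$ by $d_s$ and $d_s^\dagger$, which is \eqref{Eqn:Hodge}.
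\end{proof}

We write $\Pi_s$ for the orthogonal projection onto $\ker D_s$. In particular $\Pi_0$ projects onto $\cH(M)$.

An invariant form on $M_0$ is a polynomial in the components of $\theta$ with basic coefficients. Hence $\Omega_c(M_0)^T\cong\Omega_c(U)\otimes\wedge\C^n$. This extends to the Br\"uning-Heintze isomorphism between invariant $L^2$ forms on $M$ and $L^2$ sections over $U$, weighted by the volume of the orbits \cite[Theorem 1.3]{BH78}. The {\em induced Dirac-Schr\"odinger operator} $\mathscr D_s$ is the restriction of $D_s$ to $\Omega_c(U)\otimes\wedge\C^n$. Its coefficients are singular along the flats $\{r_k=0\}$. Nevertheless, averaging over $T$ in Proposition \ref{Prop:SA} shows that it is essentially self-adjoint. This is Theorem \ref{THM1}(1).

\subsection{Vector fields on the orbit space}

By Proposition \ref{Prop:SA} we may use vector fields that are only defined over $U$. We identify a vector field $W:U\to\R^3\otimes\R^n$ with its $\theta$-horizontal lift to $M_0$. We write $Wx_k\in\R^3$ for the derivative of $x_k$ along $W$.

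\begin{lemma}\label{Lemma:Lift}
We have $|\cL_Wg|\leq C\big(|dW|_\Phi+\sum_k|Wx_k|/r_k\big)$.
\end{lemma}

\begin{proof}
We differentiate the three ingredients of \eqref{Eqn:Metric}. First, $\cL_W\,dx=dW$. Secondly, $\pm\cL_W\Phi\leq(\max_k|Wx_k|/r_k)\,\Phi$. Thirdly, $\cL_W\theta=\sum u_k\,\iota_W\sigma_k$. By \eqref{Eqn:Basic} we have $|\iota_W\sigma_k|\leq C|Wx_k|r_k^{-3/2}$ and $\Phi^{-1}(u_k,u_k)^{1/2}\leq Cr_k^{1/2}$.
\end{proof}

Next we introduce the functions
\[
v_k\coloneqq\frac{\Psi^{-1}u_k}{2r_k}:U\longrightarrow\R^n,\qquad e_{kl}\coloneqq\inner{v_k}{u_l}-\delta_{kl}.
\]

\begin{lemma}\label{Lemma:vk}
The following bounds hold on $U$:
\[
|v_k|\leq C,\qquad|e_{kl}|\leq Cr_l,\qquad|v_k|^2_\Phi\leq C(p+1/r_k),\qquad|dv_k|_\Phi\leq C.
\]
\end{lemma}

\begin{proof}
Let $t_B\coloneqq(\det\Psi)^{-1}\prod_{k\in B}(2r_k)^{-1}$. The Cauchy-Binet formula, Cramer's rule and (S1) give
\[
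\sum_{B\in\cB}t_B=1,\qquad v_k=\sum_{B\ni k}t_Bw_k^B .
\]
So $v_k$ is bounded. Furthermore $e_{kl}$ is a linear combination, with constant coefficients, of those $t_B$ with $l\notin B$.

We claim that $t_B\leq Cr_l$ for $l\notin B$, and we may assume that $r_l$ is small. By \eqref{Eqn:Circuit}, the minimal dependent subset of $B\cup\{l\}$ contains some $j\in B$ with $r_j\geq c$. Replacing $j$ by $l$ gives $B'\in\cB$, and $t_B=t_{B'}r_l/r_j\leq r_l/c$. This proves the second bound.

The third bound follows from the first and from $\Psi^{-1}(u_k,u_k)\leq2r_k$. Finally, differentiating $\Psi v_k=u_k/2r_k$ gives
\[
dv_k=\sum_l\frac{e_{kl}}{r_l}\,dr_l\otimes v_l,
\]
and $|dr_l|\,|v_l|_\Phi\leq C$ by \eqref{Eqn:Basic}.
\end{proof}

\begin{proposition}\label{Prop:Lambda}
The dimension of the space of $L^2$ harmonic forms of a given degree does not depend on $\lambda$.
\end{proposition}

\begin{proof}
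Let $\lambda(t)$, $0\leq t\leq1$, be a smooth admissible path. The constants above are uniform along it. The manifolds $M_0(\lambda(t))$ form a principal $T$-bundle, with connection $\theta$, over $\{(x,t):r_1\cdots r_N\neq0\}$. Consider the horizontal lift of
\[
\partial_t+W,\qquad W\coloneqq\sum_k\dot\lambda_k\otimes v_k .
\]
It satisfies $(\partial_t+W)x_l=\sum_ke_{kl}\dot\lambda_k=O(r_l)$, and $W$ is bounded in the Euclidean norm. So its integral curves reach neither the flats nor infinity, and they define diffeomorphisms $F_t:M_0(\lambda(0))\to M_0(\lambda(t))$.

The computation of Lemma \ref{Lemma:Lift} applies with $(\partial_t+W)x_l$ in place of $Wx_l$. Together with Lemma \ref{Lemma:vk} it gives $\pm\frac{d}{dt}F_t^*g\leq CF_t^*g$. Hence $F_1$ is a quasi-isometry, and the claim follows from \eqref{Eqn:Hodge} with $s=0$.
\end{proof}

\section{Hitchin's vanishing theorem and a Hardy inequality}\label{Sect:Hitchin}

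Throughout this section $\lambda$ is collinear.

\subsection{A weighted form of the vanishing theorem}

Put $\mu\coloneqq1+\frac12\sum r_k$, which is comparable to $\jx$. The action $(a_k,b_k)\mapsto e^{it/2}(a_k,b_k)$ preserves $\widetilde M$ and descends to $M$. Let $Y$ be its generating vector field.

\begin{lemma}\label{Lemma:Y}
In the Euclidean case $Y$ is a Killing field which preserves $J_1$ and rotates $J_2,J_3$ at unit speed. Moreover
\[
Y=\pm J_1\nabla\mu,\qquad\omega_2=d(J_2d\mu),\qquad|d\mu|^2\leq\mu .
\]
In both cases $\omega_2=d\beta$ for a smooth $1$-form $\beta$ with $|\beta|\leq C\rho$.
\end{lemma}

\begin{proof}
On $\HH^N$ we have $\mu=1+|q|^2/4$, and the assertions about $Y$ and $\mu$ are immediate. The relations between $Y$, $\mu$ and the K\"ahler forms descend to the quotient. This includes the formula for $\omega_2$, because $d(J_2d\mu)=\pm\cL_Y\omega_3$. The length of $d\mu$ can only decrease in the quotient. So $\beta^0\coloneqq J_2d\mu$ is the required primitive for the Euclidean metric $g^0$.

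In the Taub-NUT case take $\beta\coloneqq\beta^0+P(x^3,dx^1)$. From $\Psi\leq\Phi\leq C\jx\Psi$ we get $g\geq c\jx^{-1}g^0$, and hence $|\beta|\leq C\jx$.
\end{proof}

Let $L\coloneqq\omega_2\wedge$ and $\Lambda\coloneqq L^\dagger$. The last term in \eqref{Eqn:Witten} is a scalar plus $2s$ times the derivation induced by the Hessian of $f$. This derivation maps $\omega_2$ to $\cL_{\nabla f}\omega_2$, which vanishes because $\iota_{\nabla f}\omega_2=-d\inner{x^3}{X}$. Hence $L$ and $\Lambda$ commute with $\Delta_s$.

If $A$ is any parallel endomorphism commuting with $\Delta_s$, then
\begin{equation}\label{Eqn:Parallel}
\norm{D_sA\psi}\leq|A|\,\norm{D_s\psi},\qquad\psi\in\Omega_c(M).
\end{equation}
Indeed, $(|A|^2-A^\dagger A)^{1/2}$ is a polynomial in $A^\dagger A$ and so commutes with $\Delta_s$.

\begin{proposition}\label{Prop:Gromov}
Let $s\in\R$, let $\varphi\geq0$ be a smooth function, and let $\psi\in\Omega^j_c(M)$ with $j\neq2n$. Then
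\[
\int\varphi|\psi|^2\leq C\norm{\varphi\rho\psi}\,\norm{D_s\psi}+C\int\rho\,|d\varphi|\,|\psi|^2 .
\]
\end{proposition}

\begin{proof}
The Hodge star intertwines $\Delta_s$ and $\Delta_{-s}$, so we may assume $j<2n$. Then $|L\psi|^2=|\Lambda\psi|^2+(2n-j)|\psi|^2\geq|\psi|^2$. Since $L\psi=d_s(\beta\wedge\psi)+\beta\wedge d_s\psi$,
\[
\int\varphi|L\psi|^2=\big(\beta\wedge\psi,\ \varphi\,d_s^\dagger L\psi-\iota_{\nabla\varphi}L\psi\big)+(\beta\wedge d_s\psi,\ \varphi L\psi).
\]
Now use $|\beta|\leq C\rho$ and \eqref{Eqn:Parallel}.
\end{proof}

\begin{coro}[\cite{H00}]\label{Coro:Hitchin}
Every element of $\cH(M)$ has degree $2n$.
\end{coro}

\begin{proof}
If $\varphi$ has compact support, the inequality extends to the domain of $D$. Apply it to a harmonic form of degree $j\neq2n$, take for $\varphi$ a cut-off function of $\rho/R$, and let $R\to\infty$.
\end{proof}

\subsection{Decay in the Euclidean case}\label{Sect:Hardy}

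The next inequality fails on K\"ahler manifolds with a primitive of linear growth, as $1$-forms on $\C$ show. Its proof uses all three complex structures.

\begin{proposition}[Hardy inequality]\label{Prop:Hardy}
In the Euclidean case $\norm{\psi/\rho}\leq C\norm{D\psi}$ for all $\psi\in\Omega_c^{\mathrm{odd}}(M)$.
\end{proposition}

\begin{proof}
By Hodge duality we may assume that $\psi$ has odd degree $j<2n$. Put $Z\coloneqq\nabla\mu$ and $E(\psi)\coloneqq\norm{\mu^{-1/2}\psi}\,\norm{D\psi}$.

{\em Step 1: contractions.} The $1$-form $\gamma\coloneqq J_2d\mu/\mu$ satisfies $|\gamma|\leq\mu^{-1/2}$ and
\[
d\gamma=\mu^{-1}\omega_2-\mu^{-2}d\mu\wedge J_2d\mu .
\]
For compactly supported forms we have
\[
(d\gamma\wedge\psi',\psi'')=(\gamma\wedge\psi',d^\dagger\psi'')+(\gamma\wedge d\psi',\psi'').
\]
Apply this to the pairs $(\psi,L\psi)$ and $(\Lambda\psi,\psi)$. By \eqref{Eqn:Parallel} we get $|([\Lambda,d\gamma\wedge]\psi,\psi)|\leq CE(\psi)$.

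On the other hand $[\Lambda,L]=2n-j$ on $j$-forms. For a real $1$-form $e$ we also have
\[
[\Lambda,e\wedge J_2e\wedge]=|e|^2-e\wedge\iota_{e^\sharp}-J_2e\wedge\iota_{J_2e^\sharp}.
\]
Therefore
\[
\int\mu^{-2}\Big(\big((2n-j)\mu-|d\mu|^2\big)|\psi|^2+|\iota_Z\psi|^2+|\iota_{J_2Z}\psi|^2\Big)\leq CE(\psi).
\]
The first term is non-negative by Lemma \ref{Lemma:Y}.

Let $R_a$ be the derivation of the exterior algebra induced by $J_a$. It commutes with $\Delta$. We apply the last estimate both to $\psi$ and to $\exp(\frac\pi2R_1)\psi$. As $Y=\pm J_1Z$, this gives
\begin{equation}\label{Eqn:Contr}
\norm{\iota_Z\psi/\mu}^2+\norm{\iota_Y\psi/\mu}^2\leq CE(\psi).
\end{equation}

{\em Step 2: non-zero weights.} Both $\mu$ and $D$ are invariant under the circle generated by $Y$. By Fourier decomposition we may assume $\cL_Y\psi=i\kappa\psi$ with $\kappa\in\frac12\Z$. Cartan's formula gives
\[
i\kappa\,\norm{\mu^{-1/2}\psi}^2=\big(\iota_Y\psi,\ \mu^{-1}d^\dagger\psi+\mu^{-2}\iota_Z\psi\big)+(\iota_Yd\psi,\ \mu^{-1}\psi).
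\]
By \eqref{Eqn:Contr} and $|Y|^2\leq\mu$, the right side has modulus at most $CE(\psi)$. This proves the inequality for $\kappa\neq0$.

{\em Step 3: weight zero.} If $\kappa=0$, the forms $\psi_\pm\coloneqq(R_2\pm iR_3)\psi$ have weights of modulus one. Step 2 and \eqref{Eqn:Parallel} give $\norm{\psi_\pm/\rho}\leq C\norm{D\psi}$.

An element of the exterior algebra annihilated by $R_2$ and $R_3$ is invariant under the unit quaternions. It is then even, because $-1$ acts by $(-1)^j$ on $j$-forms. Hence $|\psi|\leq C(|\psi_+|+|\psi_-|)$ pointwise, which completes the proof.
\end{proof}

We now deduce decay by Agmon's method.

\begin{coro}\label{Coro:Decay}
In the Euclidean case there is $\delta\in(0,1)$ such that
\[
\cH_\delta\coloneqq\{\alpha\in\cH(M):\rho^\delta\alpha\in L^2\}
\]
is dense in $\cH(M)$.
\end{coro}

\begin{proof}
It suffices to show that $\alpha=\Pi_0\gamma$ lies in $\cH_\delta$ for every $\gamma\in\Omega_c^{2n}(M)$. Let $\mathcal W$ be the completion of $\Omega_c^{\mathrm{odd}}(M)$ in the norm $\norm{D\psi}$. By Proposition \ref{Prop:Hardy} it is a space of forms with $\psi/\rho\in L^2$. It is stable under multiplication by Lipschitz functions that are constant outside a compact set.

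We have $\gamma-\alpha=D\psi$ with $\psi\in\mathcal W$, and $(D\psi,D\psi')=(D\gamma,\psi')$ for all $\psi'\in\mathcal W$. For $\varphi\coloneqq\min(\rho,R)^\delta$ it follows that
\[
\norm{D(\varphi\psi)}^2=\re(D\gamma,\varphi^2\psi)+\norm{\,|d\varphi|\psi}^2 .
\]
The first term on the right is bounded independently of $R$. For the second,
\[
\norm{\,|d\varphi|\psi}\leq C\delta\norm{\varphi\psi/\rho}\leq C\delta\norm{D(\varphi\psi)}.
\]
So for small $\delta$ both $D(\varphi\psi)$ and $|d\varphi|\psi$ stay bounded in $L^2$ as $R\to\infty$. Thus $\rho^\delta D\psi\in L^2$.
\end{proof}

\section{Description of the Dirac-Schr\"odinger operator at infinity}\label{Sect:Infinity}

\subsection{Translations of the orbit space}

In any direction of $\R^{3n}$ there is a translation which increases $f$ and is parallel to all nearby flats. We patch these translations together. Call a smooth function $\tau:\R^{3n}\to(0,\infty)$ a {\em weight} if its Euclidean gradient has length at most $\tau/\jx$.

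\begin{lemma}\label{Lemma:W}
There are $R_0>0$ and a vector field $W$ on $U$ such that $df(W)\geq0$, with $df(W)=1$ for $|x|\geq R_0$, and such that for every weight $\tau$
\[
|\tau W|_g\leq C\tau m,\qquad|\cL_{\tau W}g|\leq C\tau/\jx .
\]
\end{lemma}

\begin{proof}
For $I\in\cI$ let $V_I$ be the set of unit vectors $\xi\in\R^3\otimes\R^n$ such that $\inner{\xi}{u_k}\neq0$ whenever $\inner{w_I}{u_k}\neq0$. For any unit vector $\xi$, the $u_k$ with $\inner{\xi}{u_k}=0$ do not span $\R^n$, so they lie in the span of some $u_I$. Thus the open sets $V_I$ cover the sphere.

Choose a smooth partition of unity $(j_I)$ with compact supports in the $V_I$. Choose a smooth function $\zeta\geq0$ of $|x|$ which vanishes for $|x|\leq R_0/2$ and equals one for $|x|\geq R_0$. Set
\[
W\coloneqq\zeta\sum_{I\in\cI}j_I\Big(\frac{x}{|x|}\Big)\frac{e_1\otimes w_I}{\inner{w_I}{X}},
\]
so that $df(W)=\zeta$.

If $R_0$ is large, then on the support of the $I$-th term we have $r_k\geq c\jx$ for all $k$ with $\inner{w_I}{u_k}\neq0$. It follows that $|w_I|_\Phi\leq Cm$ there, and that $|Wx_k|\leq Cr_k/\jx$ everywhere. By \eqref{Eqn:Basic}, the differential of $\tau\zeta j_I$ has $g$-length at most $C\tau/(m\jx)$. Hence $|d(\tau W)|_\Phi\leq C\tau/\jx$, and Lemma \ref{Lemma:Lift} applies.
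\end{proof}

\begin{proposition}\label{Prop:Escape}
For every weight $\tau$, every $s>0$ and every $\psi\in\Omega_c(M)$,
\begin{equation}\label{Eqn:Escape}
s\int_{|x|\geq R_0}\tau|\psi|^2\leq C\norm{\tau m\psi}\,\norm{D_s\psi}+C\int\frac{\tau}{\jx}|\psi|^2 .
\end{equation}
For $s\leq1$ the integral on the left may be taken over all of $M$.
\end{proposition}

\begin{proof}
By density we may assume $\psi\in\Omega_c(M_0)$. For $V\coloneqq\tau W$ we have
\[
d_s\iota_V+\iota_Vd_s=\cL_V+s\,df(V).
\]
We pair with $\psi$ and take real parts. The left side contributes at most $C\norm{\,|V|\psi}\,\norm{D_s\psi}$. Since the Lie derivative of the density $|\psi|^2\mathrm{vol}$ integrates to zero,
\[
|\re(\cL_V\psi,\psi)|\leq C\int|\cL_Vg|\,|\psi|^2 .
\]
Now use Lemma \ref{Lemma:W}. The last claim holds because $s\leq C/\jx$ on $\{|x|\leq R_0\}$ if $s\leq1$.
\end{proof}

\subsection{The Fredholm property and the index}

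For $B\in\cB$ write $X=\sum_{k\in B}X_k^Bu_k$. All $X_k^B$ are non-zero by the choice of $X$, and
\begin{equation}\label{Eqn:fB}
f=f(p_B)+\sum_{k\in B}X_k^B\,x_k^1 .
\end{equation}
In the coordinates of Remark \ref{Rmk:Coord} we have $x_k^1=\frac12(|a_k|^2-|b_k|^2)$. So $p_B$ is a non-degenerate critical point of $f$ of index $2n$.

There are no other critical points. Indeed, at any other point $\{k:r_k=0\}$ is contained in some $I\in\cI$. For small $t$ the path $x+t\,e_1\otimes w_I$ then lifts smoothly to $M$, and $f$ has derivative $\inner{w_I}{X}\neq0$ along it.

\begin{proof}[Proof of Theorem \ref{THM1}]
Part (1) was proved above. Taking $\tau=m^{-2}$ in \eqref{Eqn:Escape}, we find for each $s>0$ a constant $C_s$ and a compact set $K_s$ such that
\begin{equation}\label{Eqn:Coercive}
\norm{\psi}\leq\norm{\psi/m}\leq C_s\big(\norm{D_s\psi}+\norm{\psi}_{L^2(K_s)}\big).
\end{equation}
By elliptic regularity and Rellich's theorem, $D_s$ is Fredholm. Since $|df|\leq C/m$, the estimate also shows that the domain of $D_s$ is independent of $s>0$, and that $D_s$ depends continuously on $s$ as a bounded operator on this domain. So $\ind(D_s^{\mathrm{ev}})$ is constant.

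We compute it for large $s$ by Witten's localization \cite{W82}, \cite[Chapter 11]{CFKS}. This states that, for some $c>0$ and all large $s$, the spectral subspace of $\Delta_s$ on $j$-forms for $[0,cs]$ has dimension equal to the number of critical points of index $j$. Compactness of the manifold enters its proof only through the bound $\Delta_s\geq c's^2$ on forms supported outside a fixed neighbourhood of the critical set.

This bound holds here. On a compact region it follows from \eqref{Eqn:Witten}, and on $\{|x|\geq R_0\}$ it follows from \eqref{Eqn:Escape} with $\tau=m^{-2}$. Joining the two regions by a fixed partition of unity costs only a bounded term. So the spectral subspace lies in degree $2n$ and has dimension $|\cB|$. Hence $\ind(D_s^{\mathrm{ev}})=|\cB|=\chi(M)$.

It remains to pass to the orbit space. Let $V$ be a generating vector field of the $T$-action and let $\psi\in\ker D_s$. Then $|V|\leq C/m$, so $\iota_V\psi\in L^2$ by \eqref{Eqn:Coercive}. The form $\cL_V\psi=d_s\iota_V\psi$ lies in $\ker D_s$ and is orthogonal to it, so it vanishes. Thus $\ker\mathscr D_s=\ker D_s$, and (2) and (3) follow.
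\end{proof}

\subsection{A uniform estimate for small $s$}

\begin{proposition}\label{Prop:Uniform}
Let $\lambda$ be collinear and $0<s\leq1$. If $\psi$ lies in the domain of $D_s$ and has no component of degree $2n$, then
\begin{align}
s\norm{\psi}&\leq C\norm{D_s\psi}&&\text{in the Taub-NUT case,}\label{Eqn:UnifTN}\\
s\norm{\rho\psi}+s^{1/2}\norm{\psi}&\leq C\norm{D_s\psi}&&\text{in the Euclidean case.}\label{Eqn:UnifE}
\end{align}
In particular $\ker D_s$ lies in degree $2n$ and has dimension $|\cB|$.
\end{proposition}

\begin{proof}
We may assume $\psi\in\Omega_c^j(M)$ with $j\neq2n$.

In the Euclidean case take $\varphi=1$ in Proposition \ref{Prop:Gromov} and $\tau=\jx$ in Proposition \ref{Prop:Escape}. This gives
\[
\norm{\psi}^2\leq C\norm{\rho\psi}\,\norm{D_s\psi},\qquad s\norm{\rho\psi}^2\leq C\norm{\rho\psi}\,\norm{D_s\psi}+C\norm{\psi}^2,
\]
and \eqref{Eqn:UnifE} follows.

In the Taub-NUT case take $\tau\coloneqq\jx/(R+\jx)$ and $\varphi\coloneqq1-\tau$, with $R>0$. Then $\tau$ is a weight, $\tau/\jx\leq1/R$, $\varphi\rho\leq R$ and $\rho|d\varphi|\leq C\tau$. The two propositions give
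\begin{align*}
\int(1-\tau)|\psi|^2&\leq CR\norm{\psi}\,\norm{D_s\psi}+C\int\tau|\psi|^2,\\
\int\tau|\psi|^2&\leq\frac Cs\norm{\psi}\,\norm{D_s\psi}+\frac{C}{sR}\norm{\psi}^2,
\end{align*}
with constants independent of $R$. Choosing $R=A/s$ with a large constant $A$ yields \eqref{Eqn:UnifTN}.

The last assertion follows from these estimates and the value of the index.
\end{proof}

\section{Closed forms attached to the fixed points}\label{Sect:Forms}

\subsection{Construction of the forms}

Put $\gamma_k\coloneqq\inner{v_k}{\theta}$ and $A_k\coloneqq\vartheta_k-\gamma_k$. Then $\sum u_kA_k=0$, so $(A_k)$ takes values in the Lie algebra of $K$. The vector $(\gamma_k)$ is orthogonal to this Lie algebra for the quadratic form $\sum2r_kt_k^2$. Hence $(A_k)$ is the connection on $\widetilde M\to M$ defined by the flat metric of $\HH^N$.

In particular $A_k$ is smooth on $\widetilde M$, and $F_k\coloneqq dA_k$ is a smooth closed $2$-form on $M$. Also $\gamma_k$ is smooth wherever $r_k>0$. We have
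\begin{equation}\label{Eqn:Fk}
\sum_ku_kF_k=0,\qquad F_k=\sigma_k-d\gamma_k=-\sum_le_{kl}\sigma_l-\langle dv_k\wedge\theta\rangle .
\end{equation}
Since $|\sigma_l|\leq C/r_l$, Lemma \ref{Lemma:vk} shows that $|F_k|\leq C$ and $|\gamma_k|^2\leq C(p+1/r_k)$.

Fix a small $\varepsilon>0$. Let $\zeta_k$ be a smooth function of $r_k$ which equals one for $r_k\leq\varepsilon$ and zero for $r_k\geq2\varepsilon$. Let $\hat x_k\coloneqq x_k/r_k$. Given a $2$-form $\nu_k=\sigma+d\varsigma_k$ on $S^2$, define
\[
\xi_k\coloneqq(1-\zeta_k)(\gamma_k+\hat x_k^*\varsigma_k),\qquad\eta_k\coloneqq F_k+d\xi_k .
\]
Both forms are smooth on $M$. The form $\eta_k$ is closed, and it equals $\hat x_k^*\nu_k$ for $r_k\geq2\varepsilon$. From now on constants may depend on these choices. By \eqref{Eqn:Basic},
\begin{equation}\label{Eqn:etaBound}
|\eta_k|\leq C(1+r_k)^{-1-p},\qquad\text{and}\qquad|\xi_k|\leq C\rho\,(1+r_k)^{-1}\ \text{ if }p=0.
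\end{equation}
For an independent set $I$ put $\eta_I\coloneqq\bigwedge_{k\in I}\eta_k$. For $B\in\cB$ we then have
\[
|\eta_B|\leq C\varpi_B,\qquad\varpi_B\coloneqq\prod_{k\in B}(1+r_k)^{-1-p}.
\]

\begin{lemma}\label{Lemma:L2}
In the Taub-NUT case $\varpi_B\in L^2$. In the Euclidean case $\rho^{-\epsilon}\varpi_B\in L^2$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
For each $B'\in\cB$ the $(x_l)_{l\in B'}$ are affine coordinates on $\R^{3n}$.

If $p=1$, then $\det\Phi\leq C\sum_I\prod_{l\in I}r_l^{-1}$, where $I$ runs over all independent sets. So the integral of $\det\Phi$ over unit cubes is uniformly bounded. The claim follows because $(1+r)^{-4}$ is integrable on $\R^3$.

If $p=0$, we need for each $B'\in\cB$ the integrability over $\R^{3n}$ of
\[
\prod_{k\in B}(1+r_k)^{-2}\cdot\Big(\jx^{-\epsilon}\prod_{l\in B'}r_l^{-1}\Big).
\]
The first factor lies in $L^{q'}$ for every $q'>3/2$. The second lies in $L^q$ if $0<n(3-q)<q\epsilon$. So H\"older's inequality applies with $q$ slightly less than $3$.
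\end{proof}

\subsection{Intersection numbers}

Let $\eta_B^\pm$ be the form $\eta_B$ obtained by choosing, for each $k\in B$, a form $\nu_k^\pm$ supported in the cap
\[
\{y\in S^2:\pm\operatorname{sgn}(X_k^B)\,y^1\geq1/2\}.
\]
By \eqref{Eqn:fB}, on the support of $\eta_B^\pm$ we have
\begin{equation}\label{Eqn:Support}
\pm\big(f-f(p_B)\big)\geq\sum_{k\in B}|X_k^B|\Big(\frac{r_k}{2}-3\varepsilon\Big).
\end{equation}
In particular $\pm f\geq c|x|-C$ there. So $\eta_B^+\wedge\eta_{B'}^-$ always has compact support.

\begin{proposition}\label{Prop:Pairing}
If $\varepsilon$ is small, the matrix $G_{BB'}\coloneqq\int_M\eta_B^+\wedge\eta_{B'}^-$ is invertible.
\end{proposition}

\begin{proof}
Suppose $f(p_B)\geq f(p_{B'})$. Adding the two inequalities \eqref{Eqn:Support}, we see that on the support of $\eta_B^+\wedge\eta_{B'}^-$ all $r_k$ with $k\in B\cup B'$ are $O(\varepsilon)$. If $B\neq B'$ this contradicts \eqref{Eqn:Circuit}. So $G$ is triangular when $\cB$ is ordered by the values $f(p_B)$.

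For $B=B'$ the integrand is supported in the chart of Remark \ref{Rmk:Coord}. There the $A_k$ are smooth $1$-forms, and $\eta_k^\pm$ is the value at $t=1$ of
\[
\eta_k^\pm(t)\coloneqq d\big(t\zeta_kA_k+(1-\zeta_k)(\vartheta_k+\hat x_k^*\varsigma_k^\pm)\big).
\]
As the two caps are disjoint, $\eta_k^+(t)\wedge\eta_k^-(t)$ vanishes for $r_k\geq2\varepsilon$. Hence the $t$-derivative of $\bigwedge_{k\in B}\eta_k^+(t)\wedge\eta_k^-(t)$ has a compactly supported primitive, and we may put $t=0$.

Now $\eta_k^\pm(0)$ depends only on $q_k$, so the integral splits into $n$ integrals over $\HH$. By Stokes' theorem each of them equals
\[
\pm\int_{S^3}(\vartheta+\varsigma_k^+)\wedge\nu_k^-=\pm2\pi\int_{S^2}\nu_k^-=\pm4\pi^2 .\qedhere
\]
\end{proof}

\section{The index and the number of harmonic forms}

By Proposition \ref{Prop:Lambda} we may assume that $\lambda$ is collinear when computing dimensions. Corollary \ref{Coro:Hitchin} then shows that $\cH(M)$ lies in degree $2n$.

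Let $\alpha\in\cH(M)$ and $0<s\leq1$. As $D_s$ has closed range, $\alpha-\Pi_s\alpha=D_s\psi_s$ for an odd form $\psi_s$ in the domain of $D_s$. We claim that
\begin{equation}\label{Eqn:Defect}
\norm{\alpha-\Pi_s\alpha}^2=(\alpha,D_s\psi_s)=s\,\big(\alpha,\widehat c(df)\psi_s\big).
\end{equation}
The second equality holds for compactly supported forms in place of $\psi_s$, because $D\alpha=0$. It extends to the domain of $D_s$ by \eqref{Eqn:Coercive}.

\subsection{The Taub-NUT case}

\begin{proof}[Proof of Theorem \ref{THM2}]
Here $\widehat c(df)$ is bounded. By \eqref{Eqn:UnifTN} the forms $s\psi_s$ are bounded in $L^2$, and
\[
D(s\psi_s)=sD_s\psi_s-s\,\widehat c(df)(s\psi_s)\longrightarrow0\qquad(s\to0).
\]
So every weak limit point of $s\psi_s$ is an odd $L^2$ harmonic form, hence zero. Thus $s\psi_s\to0$ weakly, and \eqref{Eqn:Defect} gives $\Pi_s\alpha\to\alpha$ in $L^2$.

It follows that $\Pi_s$ is injective on any given finite-dimensional subspace of $\cH(M)$ once $s$ is small. By Proposition \ref{Prop:Uniform} we get $\dim\cH(M)\leq|\cB|$.

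Conversely, the forms $\eta_B^\pm$ are closed, and they are square-integrable by Lemma \ref{Lemma:L2}. By \eqref{Eqn:Hodge} and Stokes' theorem,
\[
\int_M\Pi_0\eta_B^+\wedge\eta_{B'}^-=G_{BB'}.
\]
Proposition \ref{Prop:Pairing} shows that the harmonic forms $\Pi_0\eta_B^+$, $B\in\cB$, are linearly independent. So they form a basis of $\cH(M)$.
\end{proof}

\subsection{The Euclidean case}

Now Lemma \ref{Lemma:L2} falls just short of giving $\eta_B\in L^2$, and the decay from Corollary \ref{Coro:Decay} makes up for this. For $\alpha\in\cH_\delta$ the function $\varpi_B|\alpha|$ is integrable, so we can define the {\em periods}
\[
c_B(\alpha)\coloneqq\int_M\eta_B\wedge\alpha,\qquad B\in\cB .
\]

\begin{lemma}\label{Lemma:Cycle}
The periods do not depend on the choice of the $\varsigma_k$. The chain
\[
z(\alpha)\coloneqq\sum_{B\in\cB}c_B(\alpha)\det(u_B)\,[B]
\]
is a reduced $(n-1)$-cycle of $\Sigma$.
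\end{lemma}

\begin{proof}
Let $\xi$ be a smooth $(2n-1)$-form with $|\xi|/\rho+|d\xi|\leq C\sum_B\varpi_B$. Inserting a cut-off function of $\rho/R$ and letting $R\to\infty$, we obtain $\int d\xi\wedge\alpha=0$.

If we change one form $\varsigma_k$, then $\eta_B$ changes by $d\big((\xi_k'-\xi_k)\wedge\eta_{B\setminus\{k\}}\big)$. By \eqref{Eqn:etaBound} this has the type just considered, which proves the first claim.

For $I\in\cI$, the first identity in \eqref{Eqn:Fk} gives
\[
\sum_k\inner{w_I}{u_k}\,\eta_k\wedge\eta_I=d\Big(\sum_k\inner{w_I}{u_k}\,\xi_k\wedge\eta_I\Big).
\]
Only indices $k$ with $I\cup\{k\}\in\cB$ contribute, so \eqref{Eqn:etaBound} applies again. We conclude that
\[
\sum_k\det(u_I,u_k)\,c_{I\cup\{k\}}(\alpha)=0 .
\]
Up to sign, the left side is the coefficient of $[I]$ in $\partial z(\alpha)$.
\end{proof}

To see that the periods determine $\alpha$, we compare them with periods on $\ker D_s$. For $\psi\in L^2$ put
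\[
c_B^s(\psi)\coloneqq\int_Me^{sf}\eta_B^-\wedge\psi .
\]
On the support of $\eta_B^\pm$ we have $e^{\mp sf}\leq Ce^{-cs\rho^2}\leq C_\epsilon(s\rho^2)^{-\epsilon}$ by \eqref{Eqn:Support}. So Lemma \ref{Lemma:L2} gives, for every $\epsilon>0$,
\begin{equation}\label{Eqn:Loss}
\norm{e^{\mp sf}\eta_B^\pm}\leq C_\epsilon s^{-\epsilon},\qquad0<s\leq1 .
\end{equation}

\begin{lemma}\label{Lemma:Periods}
For $\epsilon>0$, $0<s\leq1$ and $\psi\in\ker D_s$ we have
\[
\norm{\psi}\leq C_\epsilon s^{-\epsilon}\max_B|c_B^s(\psi)| .
\]
\end{lemma}

\begin{proof}
The forms $e^{-sf}\eta_B^+$ are $d_s$-closed, and $c^s_{B'}$ vanishes on $\overline{d_s\Omega_c(M_0)}$. By \eqref{Eqn:Hodge}, the forms $\psi_B\coloneqq\Pi_s(e^{-sf}\eta_B^+)$ therefore satisfy $c_{B'}^s(\psi_B)=G_{BB'}$.

The matrix $G$ is invertible and independent of $s$, and $\dim\ker D_s=|\cB|$. So the $\psi_B$ form a basis of $\ker D_s$, in which the coefficients of $\psi$ are bounded by $C\max_B|c_B^s(\psi)|$. Now apply \eqref{Eqn:Loss}.
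\end{proof}

\begin{proposition}\label{Prop:Inj}
The map $z:\cH_\delta\to\widetilde H_{n-1}(\Sigma;\C)$ is injective.
\end{proposition}

\begin{proof}
Let $\alpha\in\cH_\delta$. We use \eqref{Eqn:Defect}, the bound $|df|\leq C\rho$, H\"older's inequality and \eqref{Eqn:UnifE} to get
\[
\norm{D_s\psi_s}^2\leq Cs\,\norm{\rho^\delta\alpha}\,\norm{\rho\psi_s}^{1-\delta}\norm{\psi_s}^\delta\leq Cs^{\delta/2}\norm{\rho^\delta\alpha}\,\norm{D_s\psi_s}.
\]
Hence
\begin{equation}\label{Eqn:Rate}
\norm{\alpha-\Pi_s\alpha}=O(s^{\delta/2}).
\end{equation}

Suppose $z(\alpha)=0$. As $\Sigma$ has dimension $n-1$, this means that all $c_B(\alpha)$ vanish. Computing them with $\eta_B^-$, we find
\[
c_B^s(\Pi_s\alpha)=c_B^s(\Pi_s\alpha-\alpha)+\int_M(e^{sf}-1)\,\eta_B^-\wedge\alpha .
\]
The first term is $O(s^{\delta/4})$ by \eqref{Eqn:Loss} and \eqref{Eqn:Rate}. On the support of $\eta_B^-$ we have
\[
|e^{sf}-1|\leq C\min(1,s\rho^2)\leq C(s\rho^2)^{\delta/4}.
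\]
So the second term is at most $Cs^{\delta/4}\norm{\rho^{-\delta/2}\varpi_B}\,\norm{\rho^\delta\alpha}$.

Lemma \ref{Lemma:Periods} with $\epsilon=\delta/8$ now gives $\Pi_s\alpha\to0$ as $s\to0$. By \eqref{Eqn:Rate}, $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
By Proposition \ref{Prop:Inj} the dense subspace $\cH_\delta$ has finite dimension, so it equals $\cH(M)$. With Theorem \ref{Thm:Known}(2) and Proposition \ref{Prop:Lambda} we obtain, for every admissible $\lambda$,
\[
\dim\cH(M)\leq\dim\widetilde H_{n-1}(\Sigma;\C)=b_{2n}(M).
\]

Surjectivity is the argument of \cite{HS06}. By Theorem \ref{Thm:Known}(3), each class in $H^{2n}(M;\C)$ has a compactly supported representative $\gamma$. By \eqref{Eqn:Hodge}, the smooth form $\gamma-\Pi_0\gamma$ pairs to zero with all compactly supported closed forms. It is therefore exact by Poincar\'e duality. So $\cH(M)\to H^{2n}(M;\C)$ is onto, and hence an isomorphism.
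\end{proof}

\begin{example}[Graphs]
Let $\Gamma$ be a connected graph without loops on $n+1$ vertices. Assign to each edge $ij$ the vector $e_i-e_j$ in the lattice of integer vectors with sum zero. Then (S1) holds and $\cB$ is the set of spanning trees. So in the Taub-NUT case $\dim\cH(M)$ is the number of spanning trees of $\Gamma$.

For a tree we get the metrics of \cite{LWY96}, with exactly one harmonic form, as expected in \cite{G96}. For a cycle of length $N$ we get $N$ forms, which is the number of caloron ground states found in \cite{LY00}. The complete graph on five vertices has a matroid that is not cographic. It gives a $16$-manifold with $125$ independent $L^2$ harmonic forms in the Taub-NUT case and $51$ in the Euclidean case.
\end{example}

\end{document}
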